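\documentclass[pre,onecolumn]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ent}{\mathcal{S}}
\newcommand{\Fi}{\mathcal{I}}
\newcommand{\Ex}{\mathbb{E}}
\begin{document}
\title{Proof of shear localization in coupled oscillators under the shear-velocity boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A lattice of coupled oscillators with inertia is studied analytically between a fixed wall and a wall moving with velocity $v_0$. Earlier simulations showed that the flow, the excess heating, and the non-Gaussian velocity statistics concentrate near the moving wall, but the reason was not known. We prove that all three are localized for every dissipation rate $d>0$, temperature $T\ge0$, and lattice size. A quadratic measure of the deviation from the Maxwell distribution, summed over all but the $m$ layers nearest to the moving wall, is at most $v_0^2\ell^2/(\ell+m)$, where $\ell=K/(dv_0)$ and $K$ is the interlayer coupling. Plug-flow solutions show that the constant is optimal. For every $T>0$ and every fixed width, we prove that the deviation decays exponentially, with a decay length bounded independently of $v_0$ and of the number of layers. The far tail of the velocity distribution is shown to be Gaussian with the bath temperature. A separate perturbative calculation gives the localization length and a crossover of the heating exponent from $1/4$ to $2/5$.
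\end{abstract}
\maketitle

\section{Introduction}
Coupled phase oscillators, with or without inertia, are standard models of synchronization~\cite{Kuramoto,Tanaka}. On a lattice they also describe plastic flow, because a vortex can be regarded as a screw dislocation~\cite{Sakaguchi22}. Non-uniform flows have been found in simulations of the sheared XY model~\cite{Evans} and of forced rotor chains~\cite{Iacobucci}.

Sakaguchi simulated an oscillator lattice with inertia between a fixed wall and a moving wall~\cite{Sakaguchi}. As the dissipation increases, the linear velocity profile gives way to a boundary layer at the moving wall. This layer is hotter than the bulk, and its velocity distribution can be non-Gaussian. With noise, the profile is close to an exponential. Long tails of the velocity distribution and power-law heating were also observed. The mechanisms of the localization and the heating were left open, and we know of no later theory of them.

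Rigorous results on boundary-driven nonlinear lattices often require weak anharmonicity, as in recent work on periodically forced chains~\cite{Garrido} and on chains between two heat baths~\cite{Lu}. Phase slips are outside that regime. The work closest to ours in method concerns systems without driving. Gallay and Slijep\v{c}evi\'c bounded the energy flux in extended dissipative systems by comparing its square with the dissipation~\cite{Gallay}. Holley and Stroock used the entropy of marginal distributions to show that stationary states of low-dimensional stochastic Ising models are Gibbs states~\cite{Holley}, and Fritz extended this method to oscillators with inertia~\cite{Fritz}. Stroock and Zegarlinski combined logarithmic Sobolev inequalities with a finite propagation speed to control the influence of boundaries in reversible spin systems~\cite{Stroock}.

In this paper, we adapt these ideas to the driven steady state and prove the localization without any small parameter. The main results are the optimal bound (\ref{bound0}), its extension (\ref{boundT}) to all temperatures, and the exponential bound (\ref{expo}). Sections II--IV contain the proofs. Section V is an approximate calculation, on which the proofs do not depend. All simulation data quoted for comparison are from Ref.~\cite{Sakaguchi}.

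\section{Shear localization in deterministic coupled oscillators}
We consider $L=L_y$ layers, each of which is a ring of $N=L_x$ oscillators. The displacements $z_j=(z_{1,j},\dots,z_{N,j})$ and velocities $v_j=\dot z_j$ of the $j$th layer obey
\begin{equation}
\dot v_j=K_x\Delta z_j+F_j-F_{j-1}-dv_j,\qquad F_j=K\sin(z_{j+1}-z_j). \label{model}
\end{equation}
Here $(\Delta z_j)_i=z_{i+1,j}-2z_{i,j}+z_{i-1,j}$, and the sine acts on each component. The walls are $z_0=0$ and $z_{L+1}=\phi\mathbf 1$, where $\dot\phi=v_0$ and $\mathbf 1=(1,\dots,1)$. The parameters $K_x$, $K=K_y$, $d$, and $v_0$ are arbitrary positive numbers, and $|\cdot|$ denotes the Euclidean norm.

We take $\phi$ modulo $2\pi$ and $z_j$ modulo $2\pi\mathbf 1$, so that each layer moves on a flat cylinder. A steady state means any invariant probability distribution of $(\phi,z,v)$, and $\langle\cdot\rangle$ is its average. We do not assume that it is unique.

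We first check that the motion is bounded. The Green function of a free layer is $G_x(t)=N^{-1}\sum_k e^{\mathrm{i}kx}g_k(t)$, where
\[
\ddot g_k+d\dot g_k+\omega_k^2g_k=0,\qquad g_k(0)=0,\qquad \dot g_k(0)=1,\qquad \omega_k^2=4K_x\sin^2(k/2).
\]
For $\omega_k>d/2$, we have $|\dot g_k|\le(1+td/2)e^{-td/2}$. For $\omega_k\le d/2$, the function $g_k$ lies between $0$ and $1/d$ and has at most one maximum. In both cases $\int_0^\infty|\dot g_k|\,\dd t\le4/d$, so that $\sum_x\int_0^\infty|\dot G_x|\,\dd t\le 4N/d$. The interlayer force on an oscillator is at most $2K$. Apart from a decaying transient, therefore,
\begin{equation}
|v_{i,j}|\le 8KN/d. \label{vmax}
\end{equation}
The differences $z_{i+1,j}-z_{i,j}$ are also bounded, since $g_k$ is integrable for $k\ne0$. Hence long-time averages along any trajectory have limit points, and these are steady states.

Averaging Eq.~(\ref{model}) relates the mean velocity $u_j=N^{-1}\sum_i\langle v_{i,j}\rangle$ to the shear stress $\sigma_j=N^{-1}\sum_i\langle F_{i,j}\rangle$:
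\begin{equation}
\sigma_j-\sigma_{j-1}=du_j,\qquad |\sigma_j|\le K. \label{force}
\end{equation}
This limits the total flow, but does not tell us where it occurs. Our first result does. \emph{In every steady state, and for $0\le m<L$,}
\begin{equation}
\frac1N\sum_{j=1}^{L-m}\langle|v_j|^2\rangle\le\frac{K^2}{d^2(\ell+m)}=\frac{v_0^2\ell^2}{\ell+m},\qquad \ell=\frac{K}{dv_0}. \label{bound0}
\end{equation}
The right-hand side does not depend on $N$, $L$, or $K_x$.

To prove this, we introduce the energy of the lowest $n$ layers,
\[
H_n=\sum_{j=1}^n\sum_i\left\{\frac{v_{i,j}^2}{2}+\frac{K_x}{2}(z_{i+1,j}-z_{i,j})^2+K[1-\cos(z_{i,j}-z_{i,j-1})]\right\},
\]
and the total energy $H=H_L+K\sum_i[1-\cos(\phi-z_{i,L})]$. They satisfy
\begin{equation}
\dot H_n=F_n\cdot v_n-d\sum_{j\le n}|v_j|^2,\qquad \dot H=v_0\sum_iF_{i,L}-d\sum_{j\le L}|v_j|^2. \label{energy}
\end{equation}
Let $D_n=N^{-1}\sum_{j\le n}\langle|v_j|^2\rangle$. The left-hand sides of Eq.~(\ref{energy}) have zero average. The Schwarz inequality and $|F_n|\le K\sqrt N$ then give
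\begin{equation}
D_n^2\le\frac{K^2}{d^2}(D_n-D_{n-1}),\qquad D_L\le\frac{Kv_0}{d}. \label{rec}
\end{equation}
If $D_{L-m}=0$, there is nothing to prove. Otherwise, for $n>L-m$,
\[
\frac1{D_{n-1}}-\frac1{D_n}=\frac{D_n-D_{n-1}}{D_nD_{n-1}}\ge\frac{D_n-D_{n-1}}{D_n^2}\ge\frac{d^2}{K^2}.
\]
Adding these $m$ inequalities to $1/D_L\ge\ell d^2/K^2$ yields Eq.~(\ref{bound0}).

The proof shows the mechanism. All the power dissipated below a given bond has to pass through it, and the force in the bond is bounded. Motion at a large depth thus requires every layer above it to move and dissipate, whereas the wall can supply at most $Kv_0$ per column. In particular, a linear profile has $\sum_ju_j^2\simeq v_0^2L/3$ and is impossible for $L\gg\ell$.

Next, we show that Eq.~(\ref{bound0}) is optimal. \emph{Fix $K$, $L$, $\ell$, and a positive integer $M\le L$ with $M<\ell$. For all sufficiently large $v_0$, with $d=K/(\ell v_0)$, there is a periodic solution with $u_j=v_0$ in the top $M$ layers and $u_j=0$ in the others.}

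We put $n=L-M$ and $s=v_0t$, and seek a solution $z_{i,j}=\chi_js+y_j(s)$. Here $\chi_j=1$ for $j>n$ and $\chi_j=0$ otherwise, $y_j$ is $2\pi$-periodic, and $y_0=y_{L+1}=0$. We write $y=\bar y+\tilde y$, where the bar is the average over $s$. With $\epsilon=v_0^{-2}$, Eq.~(\ref{model}) becomes
\begin{equation}
\tilde y_j''+\epsilon\frac K\ell\tilde y_j'=\epsilon(A_j-\bar A_j),\qquad \bar A_j=0, \label{plug}
\end{equation}
where $A_j=F_j-F_{j-1}-K\chi_j/\ell$ and $F_j=K\sin(y_{j+1}-y_j+\delta_{j,n}s)$.

At $\epsilon=0$ we have $\tilde y=0$, and the slipping bond $j=n$ carries no average force. The equations $\bar A_j=0$ are then solved by $\bar y_j=0$ for $j\le n$ and $\bar y_{j+1}-\bar y_j=\arcsin[(j-n)/\ell]$ for $n<j\le L$. The linearization of Eq.~(\ref{plug}) at this solution is block triangular. One diagonal block is $\partial_s^2$, which is invertible on periodic functions of zero mean. The other is, up to sign, the stiffness matrix of two chains with positive spring constants $K\cos(\bar y_{j+1}-\bar y_j)$. It is invertible because each chain is attached to a wall. The implicit function theorem therefore gives a solution for small $\epsilon>0$.

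This plug flow has $D_{L-m}\ge(M-m)v_0^2$. If $\ell$ is chosen just above $M$, the ratio of this value to the bound (\ref{bound0}) is arbitrarily close to $1-m^2/M^2$. Since $M$ can be large, the bound cannot be reduced by a constant factor for any $m$. For $M=2m$, the value $(M-m)v_0^2$ approaches $K^2/(4d^2m)$, so the power $1/m$ is also optimal for a bound uniform in the parameters.

Because Eq.~(\ref{bound0}) covers all steady states, a particular one can be more strongly localized. For example, $\ell=200$ at $K=1$, $d=0.01$, and $v_0=0.5$, where the simulated flow occupies only a few layers.

\section{Shear localization in coupled noisy oscillators}
We now add to Eq.~(\ref{model}) a Gaussian white noise with $\langle\xi_{i,j}(t)\xi_{i',j'}(t')\rangle=2dT\delta_{i,i'}\delta_{j,j'}\delta(t-t')$. By the Green function representation, the steady velocity is a sum $v_{i,j}=\zeta+\zeta'$. The response $\zeta$ to the noise is the velocity of a free layer, which is Gaussian with mean zero and variance $T$. The response $\zeta'$ to the interlayer force obeys $|\zeta'|\le B=8KN/d$, as in Eq.~(\ref{vmax}). Thus ${\rm Prob}(\pm v_{i,j}>s)$ lies between ${\rm Prob}(\zeta>s+B)$ and ${\rm Prob}(\zeta>s-B)$, and
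\begin{equation}
\ln{\rm Prob}(\pm v_{i,j}>s)=-\frac{s^2}{2T}+O(s)\qquad(s\to\infty). \label{tail}
\end{equation}
The exponential and long tails seen in Ref.~\cite{Sakaguchi} must therefore belong to an intermediate range of $v$. They end in a Gaussian tail for $T>0$ and in a sharp cutoff for $T=0$.

The same decomposition applies to $z_{i+1,j}-z_{i,j}$, so steady states exist and have finite moments of all orders. The drift is a linear function plus a bounded function with bounded derivatives, and the noise acts on every velocity. By standard hypoelliptic estimates~\cite{Kusuoka}, the steady density $f(\phi,z,v)$ is then smooth and decays with its derivatives faster than any power. This justifies the partial integrations below.

The noise adds $dTNL$ to the average of $\dot H$ in Eq.~(\ref{energy}). The kinetic energy $E$ per oscillator thus satisfies
\begin{equation}
\langle E\rangle-\frac T2=\frac{v_0\sigma_L}{2dL}\le\frac{Kv_0}{2dL}.
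\end{equation}
The empirical law $5\times10^{-5}/d$ for $v_0=0.01$ and $L=50$~\cite{Sakaguchi} means that the wall stress stays near $K/2$ in the simulated range.

The energy argument of Sec.~II fails for $T>0$, because the heat released by a layer has no definite sign and does not control the energy flux. We use the entropy production instead. Let $T_{i,j}$ be the variance of $v_{i,j}$. Let $S_{i,j}\ge0$ be the relative entropy of its distribution $P_{i,j}(v)$ with respect to the Gaussian of the same mean and variance, so that $S_{i,j}=0$ only for a Gaussian. \emph{In every steady state, for every $T>0$ and $0\le m<L$,}
\begin{equation}
\frac1N\sum_{j=1}^{L-m}\sum_i\left[\langle v_{i,j}\rangle^2+\frac{(T_{i,j}-T)^2}{T_{i,j}}+\frac{T^2}{T_{i,j}}\left(e^{2S_{i,j}}-1\right)\right]\le\frac{K^2}{d^2(\ell+m)}. \label{boundT}
\end{equation}
The three terms measure the flow, the heating, and the non-Gaussianity. The right-hand side is independent of $T$, and setting $T=0$ on the left gives back Eq.~(\ref{bound0}).

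For the proof, let $f_n$ be the marginal density of $\Gamma_n=(z_j,v_j)_{j\le n}$. We redefine $D_n$ by
\begin{equation}
w_j^{(n)}=v_j+T\nabla_{v_j}\ln f_n,\qquad D_n=\frac1N\sum_{j\le n}\langle|w_j^{(n)}|^2\rangle,
\end{equation}
and show that Eq.~(\ref{rec}) still holds. Integrating the stationary Fokker-Planck equation over $\phi$ and the layers $j>n$ gives
\begin{equation}
0=\{H_n,f_n\}+d\sum_{j\le n}\nabla_{v_j}\cdot(w_j^{(n)}f_n)-\nabla_{v_n}\cdot(\hat F_nf_n), \label{FP}
\end{equation}
where $\{\,,\}$ is the Poisson bracket and $\hat F_n=\langle F_n|\Gamma_n\rangle$ is the conditional average of the force. Although $\hat F_n$ is unknown, it satisfies $|\hat F_n|\le K\sqrt N$.

We multiply Eq.~(\ref{FP}) by $H_n+T\ln f_n$, whose gradient in $v_j$ is $w_j^{(n)}$, and integrate. The Poisson bracket does not contribute, and we obtain
\begin{equation}
dND_n=\langle\hat F_n\cdot w_n^{(n)}\rangle\le K\sqrt N\,\langle|w_n^{(n)}|^2\rangle^{1/2}. \label{flux}
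\end{equation}
For $j<n$, integrating $w_j^{(n)}f_n$ over the $n$th layer shows that $w_j^{(n-1)}=\langle w_j^{(n)}|\Gamma_{n-1}\rangle$. A conditional average cannot increase the mean square, and hence
\begin{equation}
D_n-D_{n-1}\ge N^{-1}\langle|w_n^{(n)}|^2\rangle. \label{mono}
\end{equation}
Equations (\ref{flux}) and (\ref{mono}) give the first inequality of Eq.~(\ref{rec}).

The full density obeys $v_0\partial_\phi f=\{H,f\}+d\sum_j\nabla_{v_j}\cdot(w_jf)$ with $w_j=v_j+T\nabla_{v_j}\ln f$. Multiplying by $H+T\ln f$ and integrating gives the usual entropy balance
\[
d\sum_j\langle|w_j|^2\rangle=v_0\langle\partial_\phi H\rangle=Nv_0\sigma_L.
\]
Since $w_j^{(L)}=\langle w_j|\Gamma_L\rangle$, the second inequality of Eq.~(\ref{rec}) follows. As in Sec.~II, we conclude that $D_{L-m}\le K^2/[d^2(\ell+m)]$.

Finally, the conditional average of $w_{i,j}^{(n)}$ at fixed $v_{i,j}=v$ is $v+T\partial_v\ln P_{i,j}$. With $I_{i,j}=\int(\partial_vP_{i,j})^2/P_{i,j}\,\dd v$, this gives
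\[
\langle(w_{i,j}^{(n)})^2\rangle\ge\langle v_{i,j}\rangle^2+T_{i,j}-2T+T^2I_{i,j}.
\]
Stam's inequality~\cite{Stam} states that $T_{i,j}I_{i,j}\ge e^{2S_{i,j}}$. Inserting it and summing with $n=L-m$ proves Eq.~(\ref{boundT}).

\section{Exponential localization at a finite temperature}
In this section, we prove that the decay is exponential whenever noise is present. We use the Wasserstein distance $W(\alpha,\alpha')$, which is the minimum of $\langle{\rm dist}(X,X')^2\rangle^{1/2}$ over pairs of random variables with distributions $\alpha$ and $\alpha'$. Let $Q_m$ be the steady joint distribution of all the velocities in the layers $j\le L-m$. Let $\mathcal M_T$ be the Maxwell distribution of the same variables at temperature $T$.

\emph{For every $T>0$, there are constants $C$ and $\Lambda$, depending only on $K_x$, $K$, $d$, $T$, and $N$, such that for all $L$, $v_0$, and $0\le m<L$,}
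\begin{equation}
W(Q_m,\mathcal M_T)\le Cv_0e^{-m/\Lambda}. \label{expo}
\end{equation}
In particular, $|\langle v_{i,j}\rangle|$ and $|\sqrt{T_{i,j}}-\sqrt T|$ are at most $Cv_0e^{-(L-j)/\Lambda}$.

The idea is to stop the wall. The lattice then relaxes to equilibrium at a rate independent of $L$, while a layer at depth $m$ does not notice the change for a time proportional to $m$. That layer must therefore have been close to equilibrium already. Below, $C$ denotes various constants with the dependence stated above, and $\mu_\phi\propto e^{-H/T}$ is the Gibbs distribution for a wall at rest at $\phi$.

\emph{Logarithmic Sobolev inequality.}
For a distribution $\alpha=h\pi$, we write $\Ent(\alpha|\pi)=\int h\ln h\,\dd\pi$ and $\Fi(\alpha|\pi)=\int|\nabla h|^2/h\,\dd\pi$. The distribution $\pi$ satisfies a logarithmic Sobolev inequality (LSI) with constant $c$ if $\Ent\le c\,\Fi$ for all $\alpha$. We use the following standard facts~\cite{BGL,Otto}.
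\begin{itemize}
\item Gaussians and the uniform distribution on a circle satisfy an LSI. A product satisfies it with the largest constant of its factors.
\item Multiplying the density by a function between $1/a$ and $a$ increases the constant by at most a factor $a^2$.
\item The LSI implies $W(\alpha,\pi)^2\le4c\,\Ent(\alpha|\pi)$.
\item Pinsker's inequality $(\int|h-1|\,\dd\pi)^2\le2\Ent$ holds for any $\pi$.
\end{itemize}

We show that $\mu_\phi$ satisfies an LSI with a constant independent of $L$ and $\phi$. Such results are known for one-dimensional spin systems~\cite{Zegarlinski}. We give a proof for our noncompact layers by the martingale method~\cite{LuYau}. The velocities are independent Gaussians, so it suffices to treat the distribution of positions,
\[
\pi\propto\exp\Big[-\sum_{j=0}^L\Psi(z_j,z_{j+1})\Big]\prod_{j=1}^L\rho(\dd z_j),\qquad \Psi(z,z')=\frac KT\sum_i[1-\cos(z_i'-z_i)].
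\]
The distribution $\rho$ of a free layer is the product of a uniform distribution on a circle and a Gaussian. We have $0\le\Psi\le b=2KN/T$, and the gradient of $\Psi$ in either argument has norm at most $b'=K\sqrt N/T$. The conditional distribution of one layer, given any set of other layers, has a density between $e^{-2b}$ and $e^{2b}$ relative to $\rho$. All these conditional distributions thus satisfy an LSI with a common constant $c_1$.

We select every $R$th layer, $y_k=z_{kR}$, where $R\ge2$ is fixed below. Let $\Ex$ be the average over $\pi$, and put $\bar h=\Ex[h|y]$, $h_k=\Ex[h|y_1,\dots,y_k]$, and $h_0=1$. Then
\begin{equation}
\Ent=s_*+\sum_ks_k,\qquad s_*=\Ex[h\ln(h/\bar h)],\qquad s_k=\Ex[h_k\ln(h_k/h_{k-1})]. \label{chain}
\end{equation}
Given $y$, the remaining layers form independent blocks of fewer than $R$ layers each. Hence $s_*\le c_R\Fi$, with $c_R$ independent of $L$ and $\phi$.

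The one-layer LSI gives $s_k\le c_1\Ex[|\nabla_{y_k}h_k|^2/h_k]$. The $y_k$ form a Markov chain under $\pi$. If $p_k(y_k,y_{k+1})$ is its transition density, then
\begin{equation}
\nabla_{y_k}h_k=\Ex[\nabla_{y_k}\bar h\,|\,y_1,\dots,y_k]+\Ex[(h_{k+1}-h_k)\nabla_{y_k}\ln p_k\,|\,y_1,\dots,y_k], \label{grad}
\end{equation}
where the last term is absent for the last $k$. With $\psi_k^+=\nabla_{y_k}\Psi(y_k,z_{kR+1})$, we have
\[
\nabla_{y_k}\ln p_k=\Ex[\psi_k^+|y_k]-\Ex[\psi_k^+|y_k,y_{k+1}].
\]
At fixed $y_k$, the sequence $z_{kR+R},\dots,z_{kR+1}$ is a Markov chain whose transition probabilities are all at least $e^{-2b}\rho$. It forgets its starting point with probability at least $e^{-2b}$ at each step. It follows that
\[
|\nabla_{y_k}\ln p_k|\le\varepsilon=2b'(1-e^{-2b})^{R-1}.
\]
Applying the Schwarz and Pinsker inequalities to the two terms of Eq.~(\ref{grad}), we find
\[
s_k\le2c_1\Ex[|\nabla_{y_k}\bar h|^2/\bar h]+4c_1\varepsilon^2s_{k+1}.
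\]
We fix $R$ so that $4c_1\varepsilon^2\le1/2$. Then $\sum_ks_k\le4c_1\sum_k\Ex[|\nabla_{y_k}\bar h|^2/\bar h]$.

To bound the last sum, we put $\psi_k^-=\nabla_{y_k}\Psi(z_{kR-1},y_k)$ and use
\[
\nabla_{y_k}\bar h=\Ex[\nabla_{y_k}h|y]-\Ex[(h-\bar h)\psi_k^-|y]-\Ex[(h-\bar h)\psi_k^+|y].
\]
Each of the last two terms involves one adjacent block. By Pinsker's inequality, its square is at most $2b'^2\bar h^2$ times the conditional relative entropy of that block. The blocks are independent under $\pi(\cdot|y)$, so their relative entropies add up to at most the joint one. Each block is counted at most twice, and therefore
\[
\sum_k\Ex[|\nabla_{y_k}\bar h|^2/\bar h]\le3\Fi+12b'^2s_*.
\]
Together with Eq.~(\ref{chain}) and $s_*\le c_R\Fi$, this proves $\Ent\le C\Fi$.

\emph{Relaxation with the wall at rest.}
Let $\alpha_t$ be the distribution at time $t$ when the wall is held at $\phi$. We show that
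\begin{equation}
W(\alpha_t,\mu_\phi)\le C_0e^{-\kappa t}W(\alpha_0,\mu_\phi), \label{relax}
\end{equation}
with $C_0$ and $\kappa>0$ independent of $L$ and $\phi$. This step follows known hypocoercivity arguments~\cite{Herau,Villani,Monmarche,Guillin}. We recall them to check that the constants are uniform.

The density $h$ of $\alpha_t$ relative to $\mu_\phi$ obeys
\[
\partial_th=-v\cdot\nabla_zh+\nabla_zH\cdot\nabla_vh-dv\cdot\nabla_vh+dT\nabla_v^2h.
\]
We put $\beta=(1-e^{-t})/2$, $p=\nabla_z\ln h$, $q=\nabla_v\ln h$, and $r=q+\beta p$. The vector $hr=(\nabla_v+\beta\nabla_z)h$ obeys the same equation as $h$ with an additional source $hr'$, where
\[
r'=-(1-\dot\beta)p+(\beta\nabla_z^2H-d)q.
\]
The convexity of $|X|^2/h$ in $(X,h)$ gives $\partial_t\int|r|^2\dd\alpha_t\le2\int r\cdot r'\,\dd\alpha_t$. We now use $\beta p=r-q$, $0\le\dot\beta\le1/2$, and $\|\nabla_z^2H\|\le4K_x+4K$. With $a=1+d+4K_x+4K$, we obtain
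\[
\partial_t\Big(\beta\int|r|^2\dd\alpha_t\Big)\le\int\Big(-\frac{|r|^2}2+2a|r||q|\Big)\dd\alpha_t\le\int\Big(-\frac{|r|^2}4+4a^2|q|^2\Big)\dd\alpha_t.
\]
Since $\partial_t\Ent(\alpha_t|\mu_\phi)=-dT\int|q|^2\dd\alpha_t$, it follows that
\[
\Phi=\frac{4a^2+1}{dT}\Ent+\beta\int|r|^2\dd\alpha_t\quad\text{satisfies}\quad \dot\Phi\le-\int\Big(\frac{|r|^2}4+|q|^2\Big)\dd\alpha_t.
\]
For $t\ge1$ we have $|p|\le4(|r|+|q|)$, so the LSI gives $\dot\Phi\le-2\kappa\Phi$ with a uniform $\kappa>0$. Because $\beta(0)=0$,
\begin{equation}
\Ent(\alpha_t|\mu_\phi)\le Ce^{-2\kappa t}\Ent(\alpha_0|\mu_\phi). \label{entdecay}
\end{equation}
This extends from smooth positive densities to general ones by approximation.

To pass from entropy to distance, we use a coupling as in Ref.~\cite{Wang}. Let $z(t)$ be the solution starting from a phase-space point $X$. Let $\delta(t)$ be the cubic polynomial with $(\delta,\dot\delta)=X'-X$ at $t=0$ and $(\delta,\dot\delta)=0$ at $t=1$. Then $z+\delta$ starts from $X'$ and reaches the same state as $z$ at $t=1$. It solves the equation of motion with the extra force
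\[
\ddot\delta+d\dot\delta+\nabla_zH(z+\delta)-\nabla_zH(z),
\]
whose norm is at most $C|X-X'|$. By Girsanov's formula, the relative entropy of the two transition probabilities at $t=1$ is at most $C|X-X'|^2$. The joint convexity of $\Ent$ then gives $\Ent(\alpha_1|\mu_\phi)\le CW(\alpha_0,\mu_\phi)^2$.

Combining this with Eq.~(\ref{entdecay}) and $W^2\le C\Ent$ proves Eq.~(\ref{relax}) for $t\ge1$. For $t\le1$, it follows by driving two solutions with the same noise, since the drift is Lipschitz uniformly in $L$.

\emph{Propagation from the wall.}
Next we derive a bound of the Lieb-Robinson type~\cite{Lieb}. Consider two copies of the lattice with the same initial state and the same noise. The wall moves in one copy and is at rest in the other. The difference $\delta_j$ of the displacements obeys $\ddot\delta_j+d\dot\delta_j-K_x\Delta\delta_j=J_j$, where
\[
|J_j|\le K(|\delta_{j+1}|+2|\delta_j|+|\delta_{j-1}|),\qquad \delta_0=0,\qquad |\delta_{L+1}|=\sqrt Nv_0t.
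\]
The energy estimate for a damped harmonic ring gives $|\dot\delta_j(t)|\le\int_0^t|J_j|\,\dd s$. Let $Y=\sum_{j=1}^Le^{L-j}|\delta_j|$ and $Z=\sum_{j=1}^Le^{L-j}|\dot\delta_j|$. Since $e+2+e^{-1}<6$,
\[
Y(t)\le\int_0^tZ\,\dd s,\qquad Z(t)\le\int_0^t\left(6KY+K\sqrt Nv_0s\right)\dd s.
\]
Gronwall's inequality gives, for every realization of the noise,
\begin{equation}
Y+Z\le Cv_0e^{ct},\qquad c=\sqrt{6K}. \label{cone}
\end{equation}

\emph{The steady state.}
In a steady state, $\phi$ is uniformly distributed. Let $\nu_\phi$ be the conditional distribution of $(z,v)$, and let $\mathcal W$ be the root mean square of $W(\nu_\phi,\mu_\phi)$ over $\phi$. It is finite because the moments are finite.

We start both copies from $\nu_\phi$. At time $t$, the driven copy has the distribution $\nu_{\phi+v_0t}$, and we call that of the other copy $\alpha_t$. Equation (\ref{cone}) gives $W(\nu_{\phi+v_0t},\alpha_t)\le Cv_0e^{ct}$. Moreover, $\Fi(\mu_{\phi'}|\mu_\phi)\le b'^2|\phi-\phi'|^2$, so the LSI gives $W(\mu_\phi,\mu_{\phi+v_0t})\le Cv_0t$. By Eq.~(\ref{relax}) and the triangle inequality,
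\[
\mathcal W\le Cv_0e^{ct}+C_0e^{-\kappa t}\mathcal W+Cv_0t.
\]
Fixing $t$ so that $C_0e^{-\kappa t}\le1/2$, we obtain
\begin{equation}
\mathcal W\le Cv_0. \label{global}
\end{equation}
Thus the distance of the entire steady state from equilibrium does not grow with $L$.

We now repeat the comparison for a general $t$, keeping only the velocities in the layers $j\le L-m$. In the driven copy their distribution is $Q_m$ at all times. In the other copy it is within $C_0e^{-\kappa t}\mathcal W$ of $\mathcal M_T$, because every $\mu_\phi$ has Maxwellian velocities. The two sets of velocities differ by at most $e^{-m}Z$. Therefore
\[
W(Q_m,\mathcal M_T)\le Cv_0\left(e^{ct-m}+e^{-\kappa t}\right).
\]
The choice $t=m/(c+\kappa)$ proves Eq.~(\ref{expo}) with $\Lambda=1+c/\kappa$.

Equation (\ref{global}) also shows that there is no yield stress for $T>0$ at a fixed width. The wall force $\partial_\phi H$ is a Lipschitz function of $z$. Its equilibrium average is the $\phi$ derivative of a periodic free energy, so it vanishes when averaged over $\phi$. Hence $\sigma_L\le Cv_0$, uniformly in $L$.

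\section{Localization length and heating for weakly coupled layers}
The constant $\Lambda$ obtained above grows with $N$ and is far too large for a comparison with simulations. In this section, we estimate the actual length to second order in $K$. We assume that each layer is in local equilibrium, and we do not control the higher orders. The expansion is a standard one for the sine-Gordon model and for sliding friction~\cite{Nozieres,Kawaguchi}.

We set $K_x=1$, take $N\to\infty$, and neglect $d$ in the correlation functions. In its rest frame, a free layer has $\langle[z_x(t)-z_0(0)]^2\rangle=T\gamma_x(t)$, where $x$ labels the sites and
\[
\gamma_x(t)=\int_{-\pi}^{\pi}\frac{\dd k}{\pi}\,\frac{1-\cos kx\cos\omega_kt}{\omega_k^2},\qquad \dot\gamma_x=2G_x.
\]
Let $\theta_x$ be the unperturbed phase difference between two layers with relative velocity $V$. The coupling changes it by
\[
\delta\theta_0(t)=-K\sum_x\int_0^\infty\dot\gamma_x(s)\sin\theta_x(t-s)\,\dd s,
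\]
and the stress is $\sigma=K\langle\cos\theta_0\,\delta\theta_0\rangle$. The overall phase is uniformly distributed, while $\theta_0(t)-\theta_x(t-s)$ is Gaussian with mean $Vs$ and variance $2T\gamma_x(s)$. Hence
\[
\sigma=\frac{K^2}2\sum_x\int_0^\infty\dot\gamma_x\,e^{-T\gamma_x}\sin Vs\,\dd s=\frac{K^2V}{2T}\sum_x\int_0^\infty e^{-T\gamma_x}\cos Vs\,\dd s.
\]
For $T\ll1$, large $x$ and $s$ dominate, and $\gamma_x\simeq\max(|x|,s)$. For $T\gg1$, the term $x=0$ dominates, and $\gamma_0\simeq s^2$. The viscosity $\eta=\lim_{V\to0}\sigma/V$ is therefore
\begin{equation}
\eta(T)=\frac{K^2}{2T}\sum_x\int_0^\infty e^{-T\gamma_x(s)}\dd s\simeq
\begin{cases}2K^2/T^3,&T\ll1,\\ \sqrt\pi K^2/(4T^{3/2}),&T\gg1.\end{cases} \label{eta}
\end{equation}

Inserting $\sigma_j=\eta(u_{j+1}-u_j)$ into Eq.~(\ref{force}) gives $u_j\propto e^{-(L-j)/\lambda}$ away from the fixed wall, with
\begin{equation}
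2\sinh\frac1{2\lambda}=\sqrt{d/\eta}.
\end{equation}
The simulation at $K=1$, $T=2$, and $d=0.01$ lies between the two limits of Eq.~(\ref{eta}). The low- and high-temperature forms give $1/\lambda\simeq0.20$ and $0.25$, respectively, with no fitted parameter. The reported value is $0.185$.

We finally consider a single layer without noise, and let $T\simeq2E$ be its internal temperature. For a bond to a rigid wall, $\gamma_x$ is replaced by $\gamma_x/2$, so that $\sigma=\eta(T/2)V/2$. The layer slides at $V=v_0/2$ relative to each wall, and the cross terms between the two walls vanish on time averaging. Since the heat capacity per site is unity,
\begin{equation}
\dot T=\frac{v_0^2}4\,\eta(T/2)-dT. \label{heat}
\end{equation}
This gives $E\propto(v_0^2t)^\alpha$ at $d=0$ and $E\propto(v_0^2/d)^\alpha$ in the steady state. The exponent is $\alpha=1/4$ at low temperature and $\alpha=2/5$ at high temperature. The latter value is familiar from the stochastic acceleration of a single particle~\cite{Aguer}.

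In a fixed time window, the apparent exponent should thus move from $1/4$ toward $2/5$ as $v_0$ increases. The reported values are $0.27$, $0.35$, and $0.41$ for $v_0=0.01$, $0.1$, and $1$. For $v_0=0.1$ and $d=0.001$, the two limiting forms give the steady values $T\simeq2.5$ and $1.6$, and the reported variance is $2.35$.

\section{Summary}
We have proved that shear localization occurs in the oscillator lattice for every nonzero dissipation rate. Its cause is that the interlayer force is bounded while every layer dissipates. One inequality controls the flow, the heating, and the non-Gaussianity at all temperatures and lattice sizes. Its length scale is $K/(dv_0)$, and plug flows at $T=0$ show that its constant is optimal. For $T>0$, we have proved exponential localization, uniformly in the wall velocity and the number of layers, and we have shown that the far tail of the velocity distribution is Gaussian.

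Our bound on the exponential decay length depends on the width $L_x$, and only the algebraic bound is proved uniformly in $L_x$. The viscosity formula and the heating exponents rest on perturbation theory and local equilibrium. Their proof, and a theory of the waiting times between intermittent slips, remain open.

\end{document}
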